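# A SHORT PROOF OF THE WHITE-NOISE APPROXIMATION TO REGRESSION WITH UNKNOWN VARIANCES

Claude

*Autonomous unpublished manuscript*

Carter (2007) proved that Gaussian nonparametric regression with an unknown variance, constant or slowly varying, is asymptotically equivalent to a white-noise experiment with a random noise level. We give a short, self-contained proof of both of his theorems. It uses a single resolution level, a cube root of the residual sums of squares, and one recursive change of variables. For a varying variance it also gives more: the mean may have smoothness exactly 3/4, and the log-variance need only be Lipschitz.

## 1. Introduction

We reprove the two theorems of Carter [3] on the regression experiment $\mathcal P_n$ that observes

$$Y_i=f(i/n)+\sigma(i/n)\,\xi_i,\qquad i=1,\dots,n. \tag{1.1}$$

The $\xi_i$ are independent standard normals, and both $f$ and $\sigma$ are unknown.

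Cut the unit interval into $N$ blocks of about $r=n/N$ observations, so short that $f$ and $\sigma$ can be treated as constant on each. The data then reduce to a mean and a residual sum of squares for each block. The difficulty is to turn the $N$ sums of squares into a Gaussian process. Taking logarithms gives an error bound of order $N/r=N^2/n$, which is useless because $N$ has to be larger than $n^{1/2}$.

We take cube roots instead. The error bound becomes $N/r^2=N^3/n^2$, which vanishes when $N=o(n^{2/3})$, and that many blocks suffice for a mean of smoothness $3/4$. The cube root does not stabilize the variance. But the experiment is now Gaussian, and its variance can be stabilized one coordinate at a time, using a running average of the earlier coordinates.

### 1.1. *Asymptotic equivalence.*

For experiments $\mathcal E=\{P_\theta\}$ and $\mathcal F=\{Q_\theta\}$ with a common parameter set, let

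$$\delta(\mathcal E,\mathcal F)=\inf_K\sup_\theta\|KP_\theta-Q_\theta\|_{\rm TV},$$

where $K$ ranges over Markov kernels. Le Cam's pseudometric [6] is $\Delta(\mathcal E,\mathcal F)=\max\{\delta(\mathcal E,\mathcal F),\delta(\mathcal F,\mathcal E)\}$. We write $\mathcal E\approx\mathcal F$ if $\Delta(\mathcal E,\mathcal F)\to0$ as $n\to\infty$.

Three standard properties are used throughout.

- On a common sample space, $\Delta(\mathcal E,\mathcal F)\le\sup_\theta\|P_\theta-Q_\theta\|_{\rm TV}$.
- An experiment is at distance zero from the one that observes a sufficient statistic, and in particular a one-to-one function of the data.
- Adding the same independent observation to both sides does not increase the distance: $\Delta(\mathcal X\otimes\mathcal E,\mathcal X\otimes\mathcal F)\le\Delta(\mathcal E,\mathcal F)$.

### 1.2. *Main results.*

The parameter sets $\Theta(\alpha,M)$ are defined in Section 2. The index $\alpha$ is the smoothness of $f$, and $M$ is a Lipschitz constant for $\tau=\log\sigma^2$. Below, $W$, $W_1$ and $W_2$ are independent standard Brownian motions on $[0,1]$.

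1.2.1. *Constant variance.* This is the case $M=0$.

**THEOREM 1.** *Let $\mathcal Q_n$ observe $V\sim\sigma^2\chi^2_n/n$ and, given $V$,*

$$dY(t)=f(t)\,dt+V^{1/2}n^{-1/2}\,dW(t).$$

*Then $\Delta(\mathcal P_n,\mathcal Q_n)\to0$ over $\Theta(1/2,0)$.*

1.2.2. *Varying variance.* The random variable $V$ is now replaced by a process.

**THEOREM 2.** *Let $\alpha\ge3/4$ and $M<\infty$, and let $m=m_n$ be the least power of two exceeding $n^{1/3}$. Let $\breve{\mathcal Q}_{n,m}$ observe*

$$V(t)=\int_0^t\tau(x)\,dx+\sqrt2\,n^{-1/2}W_2(t)$$

*and, given this process,*

$$dY(t)=f(t)\,dt+Z_\ell\,n^{-1/2}\,dW_1(t),\qquad \frac{\ell-1}{m}<t\le\frac{\ell}{m},$$

*for $\ell=1,\dots,m$, where $Z_\ell^2=\exp\{m[V(\ell/m)-V((\ell-1)/m)]\}$. Then $\Delta(\mathcal P_n,\breve{\mathcal Q}_{n,m})\to0$ over $\Theta(\alpha,M)$.*

*Remarks.* These statements contain Theorems 1 and 2 of [3]. The second theorem there assumes $\alpha>3/4$, $|\tau'|\le M$, and that $\tau$ is Hölder of order $\alpha_1>\max\{1,\alpha/(2\alpha-1)\}$. It asserts equivalence for some sequence with $n^{1/3}<m_n<n^{1/2}$. Our $m_n$ lies in this range for $n>64$, and the condition on $\alpha_1$ is not needed. The sample size $n$ need not be a power of two, and every transformation in the proof is explicit.

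Section 3 separates the mean from the variance. Sections 4 and 5 prove the theorems, using two lemmas that are established in Sections 6 and 7.

### 1.3. *Related work.*

Approximation by step functions followed by sufficiency goes back to Brown and Low [2], who treated known variances. The reduction to coarse means and chi-squared statistics is Carter's [3], as is the divergence bound for a random noise level. Our proof of Theorem 1 is a streamlined form of his.

The larger saving is in Theorem 2. Carter works at two resolutions and moves between them by splitting gamma variables with multivariate beta weights. This requires bounds for noncentral chi-squared variables and for sums of gammas with unequal scales, polygamma expansions, and a Gaussian interpolation scheme. Lemmas 3 and 4 below replace all of these.

For a known mean, Grama and Nussbaum [5] obtained the process $V(t)$ for variance functions of Hölder order above $1/2$. Their proof uses a functional Hungarian construction, localization and sample splitting. Zhou [11] extended the result to Besov classes by a nonconstructive argument; see the account in [4]. Those results allow rougher variances than ours, and we do not use them.

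The cube root, including the constant $2/3$ in Lemma 3, is due to Wilson and Hilferty [10]. Ouimet [8] surveys such approximations and proves a total variation bound of order $\nu^{-1/2}$ for the untransformed $\chi^2_\nu$. Root transformations of Poisson counts were used for asymptotic equivalence by Brown, Carter, Low and Zhang [1]. Linearizing a variance-stabilizing map around a preliminary estimate is an idea from Nussbaum [7] and from [5]. Lemma 4 does this sequentially, with the familiar chain rule for divergences taking the place of sample splitting.

## 2. The parameter spaces

Let $\psi=\mathbf 1_{(0,1/2]}-\mathbf 1_{(1/2,1]}$, and let $\psi_{i,j}(t)=2^{i/2}\psi(2^it-j+1)$ be the Haar wavelets. As in [3], a mean function is identified with its Haar series,

$$f=\int_0^1f(t)\,dt+\sum_{i\ge0}\sum_{j=1}^{2^i}\theta_{i,j}\psi_{i,j}\quad\text{on }(0,1].$$

For continuous $f$ this identity holds at every point. Fix a positive sequence $\gamma_k\to0$, and put $\log\bar\sigma^2=\int_0^1\tau(t)\,dt$.

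**DEFINITION 1.** $\Theta(\alpha,M)$ is the set of pairs $(f,\sigma)$ such that $|\tau(s)-\tau(t)|\le M|s-t|$ for all $s,t$, and

$$\sum_{i\ge k}2^{i(\alpha+1/2)}\max_j|\theta_{i,j}|\le\bar\sigma\gamma_k\qquad\text{for all }k. \tag{2.1}$$

The overall scale $\bar\sigma>0$ is unrestricted. The spaces in Definitions 1 and 2 of [3] are subsets of $\Theta(1/2,0)$ and $\Theta(\alpha,M)$, respectively: they impose (2.1) together with further conditions. Restricting the parameter set cannot increase $\Delta$.

The set $\Theta(\alpha,M)$ grows when $\alpha$ decreases or the $\gamma_k$ increase. We may therefore assume that $\gamma_k\ge1/(k+1)$, and that $\alpha=3/4$ in Theorem 2.

For $N=2^k$, let $B_j=((j-1)/N,j/N]$, $j=1,\dots,N$. Let $f_j$ and $\tau_j$ be the averages of $f$ and $\tau$ over $B_j$, and put $\sigma_j^2=e^{\tau_j}$. The step function $\bar f=\sum_jf_j\mathbf 1_{B_j}$ is the Haar series with the levels $i\ge k$ removed. Hence, for $t\in B_j$,

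$$|f(t)-f_j|\le\bar\sigma\gamma_kN^{-\alpha},\qquad|\tau(t)-\tau_j|\le M/N,\qquad\sigma_j^2\ge e^{-M}\bar\sigma^2. \tag{2.2}$$

## 3. Separating the mean from the variance

In this section $1/2\le\alpha<1$. All limits are uniform over the parameter set, all bounds are for large $n$, and $C$ denotes constants that depend on neither $n$ nor the parameter.

### 3.1. *Divergence bounds.*

Let $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, and let $\mathbf D$ be the Kullback–Leibler divergence. Then $\|P-Q\|_{\rm TV}\le H(P,Q)\le\mathbf D(P,Q)^{1/2}$, and $H^2$ is subadditive over products [9]. The chain rule says that the divergence between joint laws is the sum of the expected divergences between successive conditional laws.

With $\varphi(x)=e^x-1-x$,

$$\mathbf D\big(\mathcal N(\mu',e^xv),\mathcal N(\mu,v)\big)=\frac{\varphi(x)}2+\frac{(\mu'-\mu)^2}{2v},\qquad0\le\varphi(x)\le\frac{x^2e^{|x|}}2. \tag{3.1}$$

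Two white-noise processes with drifts $g,g'$ and common noise level $s(t)n^{-1/2}$ have divergence $\frac n2\int(g-g')^2s^{-2}\,dt$. Finally, if $h$ is normal and $\mathbb Eh^2\le\rho^2\le C$, the Cauchy–Schwarz inequality gives

$$\mathbb E\,|h|^ae^{4|h|}\le C\rho^a,\qquad a=0,2,4. \tag{3.2}$$

### 3.2. *Choosing the blocks.*

Let $k$ be the least nonnegative integer such that $N=2^k$ satisfies $N^{2\alpha}\ge n\gamma_k$. Then $n\le(k+1)N^{2\alpha}$, so $k\to\infty$, and

$$\frac{N^{2\alpha}}n<2^{2\alpha}\gamma_{k-1}\to0,\qquad\frac{n\gamma_k^2}{N^{2\alpha}}\le\gamma_k\to0,\qquad\frac n{N^2}\le\frac{k+1}{N^{2-2\alpha}}\to0. \tag{3.3}$$

In particular $r=n/N\to\infty$. The number $n_j$ of design points in $B_j$ satisfies $|n_j-r|<1$.

### 3.3. *The regression experiment.*

Let $\mathcal X$ observe independent $X_j\sim\mathcal N(f_j,\sigma_j^2/n_j)$, and let $\mathcal S$ observe independent $S_j\sim\sigma_j^2\chi^2_{n_j-1}$, for $j=1,\dots,N$.

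**LEMMA 1.** $\mathcal P_n\approx\mathcal X\otimes\mathcal S$.

*Proof.* Replace $f$ and $\sigma$ on each $B_j$ by $f_j$ and $\sigma_j$. By (2.2) and (3.1), the divergence between the two laws is at most $Cn(\gamma_k^2N^{-2\alpha}+N^{-2})$, which tends to zero by (3.3). Each block is now an i.i.d. normal sample. Its mean and residual sum of squares are sufficient and independent, with the laws of $X_j$ and $S_j$. ∎

### 3.4. *The continuous experiments.*

The approximating experiments in both theorems have the following form. First comes an experiment $\mathcal V$ whose observation $V$ has a law depending only on $\sigma$. Then, given $V$, we observe

$$dY(t)=f(t)\,dt+s_jn^{-1/2}\,dW(t),\qquad t\in I_j,$$

where the intervals $I_1,\dots,I_N$ partition $(0,1]$ and each $s_j>0$ is a known function of $V$. Call this experiment $\mathcal Q$, and put $x_j=\log(n_j/(n|I_j|))$.

**LEMMA 2.** *We have $\mathcal Q\approx\mathcal X\otimes\mathcal V$, provided that*

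$$n\sum_j\mathbb E(s_j^{-2})\int_{I_j}(f-f_j)^2\,dt\to0\qquad\text{and}\qquad\sum_j\mathbb E\,\varphi\Big(\log\frac{s_j^2}{\sigma_j^2}+x_j\Big)\to0. \tag{3.4}$$

*Proof.* Replace $f$ by $f_j$ on each $I_j$. Conditioning on $V$ shows that the divergence incurred is half the first expression in (3.4).

Now $V$ and the averages $X_j'=|I_j|^{-1}\int_{I_j}dY$ are sufficient. Indeed, the law of the path is recovered from them by adding independent Brownian bridges, scaled by $s_jn^{-1/2}$, on the intervals $I_j$.

Given $V$, the $X_j'$ are independent $\mathcal N(f_j,s_j^2/(n|I_j|))$. By (3.1), the divergence of the law of $(X',V)$ from the corresponding law in $\mathcal X\otimes\mathcal V$ is half the second expression in (3.4). ∎

For each theorem it remains to check (3.4) and to show that $\mathcal S\approx\mathcal V$.

## 4. Proving Theorem 1

Here $\alpha=1/2$, $\sigma_j=\sigma$, and $N/n\to0$.

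### 4.1. *The variance.*

We use the following form of the Wilson–Hilferty approximation, proved in Section 7.

**LEMMA 3.** *Let $r\ge6$ be any real number, and let $\nu$ be an integer with $r/2\le\nu\le r$. The Hellinger distance between the law of $\big(\chi^2_\nu/(\nu-\tfrac23)\big)^{1/3}$ and $\mathcal N(1,2/(9r))$ is at most $C(1+r-\nu)/r$, where $C$ is an absolute constant.*

In $\mathcal S$, the sum $\sum_jS_j\sim\sigma^2\chi^2_{n-N}$ is sufficient. In $\mathcal V$ we observe $nV\sim\sigma^2\chi^2_n$. Apply Lemma 3 with $n$ in place of $r$, once for $\nu=n-N$ and once for $\nu=n$. Both experiments are within $CN/n$ of the one that observes $\sigma^{2/3}\,\mathcal N(1,2/(9n))$. Thus $\mathcal S\approx\mathcal V$.

### 4.2. *The mean.*

Here $s_j^2=V$, so any partition may be used in Lemma 2. We have $\mathbb EV=\sigma^2$ and $\mathbb E(\sigma^2/V)=n/(n-2)$. By Jensen's inequality,

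$$\mathbb E\,\varphi\big(\log(V/\sigma^2)+x_j\big)=\varphi(x_j)+\mathbb E\log(\sigma^2/V)\le\varphi(x_j)+\frac2{n-2}.$$

Also $n\|f-\bar f\|_2^2/\sigma^2\to0$ by (2.2) and (3.3). Writing $g=\sum_jf_j\mathbf 1_{I_j}$, we see that (3.4) follows from

$$n\|g-\bar f\|_2^2/\sigma^2\to0\qquad\text{and}\qquad\sum_j\varphi(x_j)\to0. \tag{4.1}$$

If $n$ is a power of two, take $I_j=B_j$. Both quantities are then zero, and the proof is complete.

### 4.3. *Other sample sizes.*

For general $n$ we move most block boundaries onto the design grid. Let $k_0=\lfloor\log_2r\rfloor$, and call the multiples of $2^{-k_0}$ *coarse*. Set $z_j=j/N$ if this point is coarse, and $z_j=\lfloor nj/N\rfloor/n$ otherwise. Take $I_j=(z_{j-1},z_j]$.

Since $n_j=\lfloor nj/N\rfloor-\lfloor n(j-1)/N\rfloor$, we have $x_j=0$ unless $B_j$ has a coarse endpoint. There are at most $2r$ such blocks. For them $n|I_j|$ and $n_j$ differ by less than one, so $|x_j|\le C/r$. Hence $\sum_j\varphi(x_j)\le C/r\to0$.

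The functions $g$ and $\bar f$ differ only on the intervals $(z_j,j/N]$. These have length less than $1/n$, and the difference there is $f_{j+1}-f_j$. So $n^{1/2}\|g-\bar f\|_2$ is at most the Euclidean norm of the vector of jumps of $\bar f$ at points that are not coarse.

Level $i$ of the Haar series jumps only at multiples of $2^{-i-1}$, and by at most $2^{1+i/2}\max_j|\theta_{i,j}|$. The levels $i<k_0$ therefore contribute nothing. The triangle inequality and (2.1) give

$$n^{1/2}\|g-\bar f\|_2\le\sum_{i\ge k_0}2^{(i+1)/2}\,2^{1+i/2}\max_j|\theta_{i,j}|\le2^{3/2}\sigma\gamma_{k_0}.$$

Since $k_0\to\infty$, (4.1) holds. Lemmas 1 and 2 now give $\mathcal P_n\approx\mathcal X\otimes\mathcal S\approx\mathcal X\otimes\mathcal V\approx\mathcal Q_n$, which is Theorem 1. ∎

## 5. Proving Theorem 2

Here $\alpha=3/4$, so (3.3) gives $n^{1/2}\le N=o(n^{2/3})$. In particular $m$ divides $N$, and $r\ge n^{1/3}$.

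### 5.1. *The mean.*

Take $I_j=B_j$ and $s_j=Z_\ell$, where $B_j\subset((\ell-1)/m,\ell/m]$. Then $|x_j|\le2/r$. The variable $\log s_j^2$ is normal, with variance $2m/n$ and mean within $M/m$ of $\tau_j$. Thus $h=\log(s_j^2/\sigma_j^2)+x_j$ is normal and

$$\mathbb Eh^2\le C(m^{-2}+m/n+r^{-2})\le Cn^{-2/3}. \tag{5.1}$$

By (2.2), (3.1) and (3.2), $\mathbb Es_j^{-2}\le C\bar\sigma^{-2}$ and $\mathbb E\varphi(h)\le Cn^{-2/3}$. The two expressions in (3.4) are therefore at most $Cn\gamma_k^2N^{-2\alpha}$ and $CNn^{-2/3}$. Both tend to zero.

### 5.2. *The variance.*

Put $\lambda_j=\tau_j/3$ and $v=2/(9r)$, and let $\varepsilon_1,\dots,\varepsilon_N$ be independent $\mathcal N(0,v)$. Define two Gaussian experiments by their observations:

$$\mathcal R:\quad R_j=e^{\lambda_j}(1+\varepsilon_j),\qquad\qquad\mathcal U:\quad U_j=\lambda_j+\varepsilon_j.$$

First, $\mathcal S\approx\mathcal R$. Apply the one-to-one map $S_j\mapsto(S_j/(\nu_j-\frac23))^{1/3}$, where $\nu_j=n_j-1\in(r-2,r)$. By Lemma 3, the squared Hellinger distance between the resulting vector and $R$ is at most $CN/r^2=CN^3/n^2\to0$.

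Second, $\mathcal V\approx\mathcal U$. Replacing $\tau$ by $\tau_j$ on each $B_j$ incurs a divergence of at most $M^2n/(4N^2)\to0$. After this replacement the increments of $V$ over the blocks are sufficient. Multiplied by $N/3$, they have the law of $U$.

The remaining link is proved in Section 6.

**LEMMA 4.** *Suppose that $n^{1/3}\le N=o(n^{2/3})$ and $v=2N/(9n)$. Then $\mathcal R\approx\mathcal U$ over all sequences with $|\lambda_i-\lambda_j|\le M|i-j|/N$.*

Our $\lambda_j$ satisfy this condition because $\tau$ is Lipschitz. So $\mathcal S\approx\mathcal V$, and Lemmas 1 and 2 give $\mathcal P_n\approx\mathcal X\otimes\mathcal S\approx\mathcal X\otimes\mathcal V\approx\breve{\mathcal Q}_{n,m}$. This is Theorem 2. ∎

*Remark.* The proof needs only that $m$ divide $N$ and that $N(m^{-2}+m/n)\to0$. For $3/4\le\alpha<1$, choosing $N$ by Section 3.2 with that $\alpha$ gives $N=o(n^{1/(2\alpha)})$. Hence any sequence of powers of two between $n^{1/(4\alpha)}$ and $n^{1-1/(2\alpha)}$, up to constant factors, also works. This range includes the order of $m_n$ chosen in [3].

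## 6. Proof of Lemma 4

Let $L=\lceil Nn^{-1/3}\rceil$. For $j\ge2$, let $\hat\lambda_j$ be the average of the $\min(j-1,L)$ coordinates of $U$ that immediately precede $U_j$. Define $T=T(U)$ by

$$T_1=e^{U_1},\qquad T_j=e^{\hat\lambda_j}(1+U_j-\hat\lambda_j),\quad j\ge2. \tag{6.1}$$

This map does not involve the parameter. It is a bijection from $\mathbb R^N$ onto $(0,\infty)\times\mathbb R^{N-1}$, since $U_1,U_2,\dots$ can be solved for in turn. It is therefore enough to show that the laws of $T$ and $R$ are close in total variation.

Let $R'$ be $R$ with its first coordinate replaced by $e^{\lambda_1+\varepsilon_1}$. The total variation distance between $R'$ and $R$ is the distance between $e^{\varepsilon_1}$ and $1+\varepsilon_1$, which depends only on $v$. It tends to zero by Scheffé's lemma, because the density of $(e^{\varepsilon_1}-1)/\sqrt v$ converges pointwise to the standard normal density as $v\to0$.

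We compare $T$ with $R'$ by the chain rule. Their first coordinates have the same law. For $j\ge2$, put $h_j=\hat\lambda_j-\lambda_j$. Conditioning on $T_1,\dots,T_{j-1}$ is the same as conditioning on $U_1,\dots,U_{j-1}$, and it fixes $h_j$. Conditionally,

$$e^{-\lambda_j}T_j=e^{h_j}(1-h_j+\varepsilon_j)\sim\mathcal N\big(1-e^{h_j}\varphi(-h_j),\ e^{2h_j}v\big),$$

whereas $e^{-\lambda_j}R_j'\sim\mathcal N(1,v)$. By (3.1), the conditional divergence is

$$\frac{\varphi(2h_j)}2+\frac{e^{2h_j}\varphi(-h_j)^2}{2v}\le\Big(h_j^2+\frac{h_j^4}v\Big)e^{4|h_j|}.$$

The variable $h_j$ is normal. Its mean is at most $ML/N\le2Mn^{-1/3}$ in absolute value. Its variance is $v/L\le n^{-2/3}$ when $j>L$, and at most $v$ otherwise. So

$$\mathbb Eh_j^2\le C\big(n^{-2/3}+v\,\mathbf 1\{j\le L\}\big).$$

Using (3.2) and summing over $j$, we find that the divergence of the law of $T$ from that of $R'$ is at most

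$$C\Big(Nn^{-2/3}+\frac{Nn^{-4/3}}v+Lv\Big)\le C\big(Nn^{-2/3}+n^{-1/3}+N^2n^{-4/3}\big)\to0.\qquad∎$$

## 7. Proof of Lemma 3

Put $b=\nu/2-1/3$, so that $b\ge1$ and $2b\ge r/3$. By a change of variables, the density of $(\chi^2_\nu/(2b))^{1/3}$ is proportional to

$$p(u)=u^{3b}e^{-b(u^3-1)}\,\mathbf 1\{u>0\}.$$

The density of $\mathcal N(1,1/(9b))$ is proportional to $q(u)=e^{-9b(u-1)^2/2}$. For $u>0$,

$$\log\frac{q(u)}{p(u)}=b\Big(u^3-1-3\log u-\frac92(u-1)^2\Big)=3b\int_1^u\frac{(s-1)^3}s\,ds.$$

This is nonnegative, and it is at most $\frac32b(u-1)^4$ when $u\ge1/2$. When $u<1/2$ we have $16b(u-1)^4\ge1$. Thus, for every real $u$,

$$0\le1-\sqrt{p(u)/q(u)}\le16\,b\,(u-1)^4.$$

Squaring, and using the eighth moment of a normal variable,

$$\frac{\|\sqrt p-\sqrt q\|_2^2}{\|\sqrt q\|_2^2}\le256\,b^2\,\frac{105}{(9b)^4}\le\frac5{b^2}.$$

Nonzero vectors in a normed space satisfy $\big\|x/\|x\|-y/\|y\|\big\|\le2\|x-y\|/\|y\|$. Taking $x=\sqrt p$ and $y=\sqrt q$ shows that the Hellinger distance between the two normalized densities is at most $2\sqrt5/b\le C/r$.

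Finally, by (3.1), the Hellinger distance between $\mathcal N(1,1/(9b))$ and $\mathcal N(1,2/(9r))$ is at most $C\log(r/(2b))\le C(1+r-\nu)/r$. The triangle inequality completes the proof. ∎
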